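# A short coupling proof of Hölder regularity for SDEs driven by Lévy processes with independent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulczycki and Ryznar proved by a parametrix construction that the semigroup of $dX_t=A(X_{t-})\,dZ_t$ satisfies $|P_tf(x)-P_tf(y)|\le c\,t^{-\gamma/\alpha}|x-y|^\gamma\|f\|_\infty$. Here $A$ is Lipschitz and nondegenerate, and $Z$ has independent coordinates with scaling indices $\alpha\le\beta$. We give a short proof that uses only textbook stochastic calculus. We shift one small jump of each coordinate of the noise and then use the semigroup property. The proof also removes the restriction $\alpha>2\beta/3$ and the differentiability assumptions on the Lévy densities.

## 1. Introduction

Let $Z$ be a Lévy process in $\mathbb R^d$. Consider

$$
dX_t=A(X_{t-})\,dZ_t,\qquad X_0=x,\qquad P_tf(x)=\mathbb E^x f(X_t). \tag{1}
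$$

We prove the following theorem.

**Theorem 1.** *Suppose that the entries of the $d\times d$ matrix $A(x)$ are bounded by $\eta_1$, that $\det A(x)\ge\eta_2>0$, and that the entries are Lipschitz with constant $\eta_3$. Suppose that the coordinates of $Z$ are independent, with characteristic exponents*

$$
\psi_i(\xi)=\int_{\mathbb R}(1-\cos \xi u)\,\nu_i(u)\,du ,
$$

*where $\nu_i$ is the density of a symmetric infinite Lévy measure and is nonincreasing on an interval $(0,\eta_4)$. Suppose also that, for some $0<\alpha\le\beta<2$, some $\underline C,\overline C>0$ and all $\lambda\ge1$,*

$$
\psi_i(\lambda\xi)\ge \underline C\lambda^\alpha\psi_i(\xi)\quad(\xi\ge0),\qquad
\psi_i(\lambda\xi)\le \overline C\lambda^\beta\psi_i(\xi)\quad(\xi\ge1). \tag{2}
$$

*Let $\gamma\in(0,\alpha)\cap(0,1]$ and $\tau>0$. Then for all $t\in(0,\tau]$, all $x,y\in\mathbb R^d$ and all bounded Borel $f$,*

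$$
|P_tf(x)-P_tf(y)|\le c\,t^{-\gamma/\alpha}|x-y|^\gamma\|f\|_\infty, \tag{3}
$$

*where $c$ depends only on $\gamma,\tau,\alpha,\beta,\underline C,\overline C,d,\eta_1,\dots,\eta_4$ and $\nu_1,\dots,\nu_d$.*

### Previous results

Kulczycki, Ryznar and Sztonyk [KRS] proved (3) for cylindrical $\alpha$-stable noise with $\alpha<1$. The main theorem of Kulczycki and Ryznar [KR, Theorem 1.1] is Theorem 1 under two further assumptions:

* on $(0,\eta_4)$, each $\nu_i$ is $C^1$, $\nu_i'<0$, and $-\nu_i'(u)/u$ is decreasing;
* either all the $\psi_i$ coincide, or $\alpha>2\beta/3$.

Their proof estimates truncated one-dimensional heat kernels and two of their derivatives, and then sums a parametrix series. It restores the large jumps by a second series, and identifies the result with $P_t$ through a maximum principle and the martingale problem.

The parametrix method was extended in [KKR1, KKR2] to Hölder coefficients and to equations with drift. Those papers also need conditions linking $\alpha$ and $\beta$ when the coordinates have different laws.

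Chen, Hao and Zhang [CHZ] treated cylindrical $\alpha$-stable noise with a single index by Littlewood–Paley theory. Without drift, they obtained regularity of every order below $\alpha+(\alpha\wedge1)$, and hence a gradient estimate when $\alpha>1/2$.

Liang and Wang [LW, Theorem 1.1] obtained Hölder and gradient estimates by coupling, when the Lévy measure dominates a suitable density on $\mathbb R^d$. Their coupling merges the two solutions in a single jump, which is in general impossible when the noise jumps only along the axes.

### What is new

The main contribution is the proof. It involves no transition densities, series expansions or Littlewood–Paley theory, and it has no case distinctions on the indices. It gives the following more general statement.

Write $|\cdot|$ for the Euclidean norm and the operator norm, and $e_1,\dots,e_d$ for the standard basis. Let $Z$ be any Lévy process in $\mathbb R^d$, with Lévy measure $\nu$. Fix $\alpha\in(0,2)$ and $\gamma\in(0,1]$, and consider these conditions.

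**(A)** For some $L$ and all $x,y$: $\ |A(x)|\le L$, $\ |A(x)^{-1}|\le L$, and $|A(x)-A(y)|\le L|x-y|$.

**(S)** For some $\kappa,r_0>0$ and all Borel sets $B$: $\ \displaystyle\nu(B)\ge\kappa\sum_{i=1}^d\int_0^{r_0}\mathbf 1_B(ue_i)\,u^{-1-\alpha}\,du$.

**(M)** $\displaystyle\int_{|z|>1}|z|^\gamma\,\nu(dz)<\infty$.

**Theorem 2.** *Under (A), (S) and (M), for all $t>0$, all $x,y\in\mathbb R^d$ and all bounded Borel $f$,*

$$
|P_tf(x)-P_tf(y)|\le C\,(t\wedge1)^{-\gamma/\alpha}|x-y|^\gamma\|f\|_\infty,
$$

*where $C$ depends only on $d,L,\alpha,\gamma,\kappa,r_0$ and the law of $Z$.*

Theorem 2 requires neither symmetry, nor independent coordinates, nor $\gamma<\alpha$. It covers independent symmetric stable coordinates with arbitrary indices $\alpha_i\in(0,2)$, taking $\alpha=\min_i\alpha_i$ and $\gamma\in(0,\alpha)\cap(0,1]$. For truncated or relativistic $\alpha$-stable coordinates it gives the Lipschitz estimate, $\gamma=1$, for every $\alpha\in(0,2)$. We do not address the separate results on transition densities and $L^1$ bounds in [KR], the Hölder coefficients of [KKR1, KKR2], or the higher regularity in [CHZ].

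Sections 2–4 prove Theorem 2. Section 5 checks that it contains Theorem 1.

### The idea and its sources

If $A$ were constant, adding $h=A^{-1}(x-y)$ to the noise would move the solution started at $y$ onto the solution started at $x$. We hide the $i$-th coordinate of $h$ in one small jump of the $i$-th coordinate of $Z$. For variable $A$ the two solutions do not meet. Over a short time, however, their distance drops on average to a small fraction of $|x-y|$. For the Hölder seminorm $[\,\cdot\,]$ this gives

$$
[P_tf]\le\varepsilon[f]+C_\varepsilon t^{-\gamma/\alpha}\|f\|_\infty .
$$

The semigroup property then removes the first term. A fixed small $\varepsilon$ is enough, which is why no relation between $\alpha$ and $\beta$ is needed.

The ingredients have well-known precedents. Perturbing jump sizes goes back to Bismut [B]. Splitting off a compound Poisson process in order to couple appears, for additive noise, in Wang [W]. The displayed inequality is of Doeblin–Fortet type, like the one Hairer and Mattingly [HM] use for the asymptotic strong Feller property. Absorbing a small term into a weighted seminorm is a standard device of Schauder theory.

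### Conventions

We use the Lévy–Itô decomposition, the compensation formula, the Itô isometry and Doob's maximal inequality. We also use the basic theory of Lipschitz equations [P, Chapter V]: equation (1) has a unique strong solution, its law depends only on $x$ and the law of $Z$, and it is Markov, so that $P_{t+s}=P_tP_s$.

In Sections 2–4 we assume (A), (S) and (M). Constants $C,C_0,C_1,t_0,t_1$ depend only on the data listed in Theorem 2, and $C$ may change from line to line. For a function $f$ and a process $V$, put

$$
[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\gamma},\qquad \|V\|_t=\mathbb E\sup_{s\le t}|V_s|^\gamma .
$$

Since $\gamma\le1$, the quantity $\|\cdot\|_t$ satisfies the triangle inequality.

## 2. A standard moment bound

**Lemma 3.** *For every adapted càdlàg matrix-valued process $G$ and every $t\in(0,1]$,*

$$
\Big\|\int_0^\cdot G_{s-}\,dZ_s\Big\|_t\le C\,t^{\gamma/2}\,\|G\|_t .
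$$

*Proof.* Write $Z_s=bs+J_s+M_s$, where $J$ is the sum of the jumps of norm greater than $1$ and $M$ is a square-integrable Lévy martingale. The drift contributes at most $(|b|t)^\gamma\|G\|_t$. By the compensation formula, $J$ contributes at most

$$
\mathbb E\sum_{s\le t}|G_{s-}|^\gamma|\Delta J_s|^\gamma\le t\,\|G\|_t\int_{|z|>1}|z|^\gamma\,\nu(dz).
$$

For $R=\int_0^\cdot G_{s-}\,dM_s$ we recall Lenglart's argument [Le]. Let $Q_s=\mathbb E|M_1|^2\int_0^s|G_u|^2\,du$. Given $a>0$, stop $R$ when the continuous process $Q$ first exceeds $a^2$. Doob's inequality and the Itô isometry give

$$
\mathbb P\Big(\sup_{s\le t}|R_s|>a\Big)\le\mathbb P(Q_t>a^2)+a^{-2}\,\mathbb E(Q_t\wedge a^2).
$$

Integrating against $\gamma a^{\gamma-1}\,da$ over $(0,\infty)$ yields

$$
\|R\|_t\le\Big(2+\frac{\gamma}{2-\gamma}\Big)\,\mathbb E\,Q_t^{\gamma/2}\le C\,t^{\gamma/2}\|G\|_t .
$$

Add the three bounds, using $t\le t^\gamma\le t^{\gamma/2}$. ∎

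## 3. The coupling

**Proposition 4.** *There are $C_0$ and $t_1\in(0,1]$ such that, for all $t\in(0,t_1]$, all $r\in(0,r_0]$ and all bounded $f$ with $[f]<\infty$,*

$$
[P_tf]\le C_0\big(t^{\gamma/2}+e^{-\kappa t r^{-\alpha}}\big)[f]+C_0\,r^{-\gamma}\|f\|_\infty .
$$

*Proof.* Fix $x\ne y$ and put $h=A(y)^{-1}(x-y)$. Then $|h|\le L|x-y|$ and $|x-y|\le L|h|$. It suffices to prove

$$
|P_tf(x)-P_tf(y)|\le C|h|^\gamma\Big(\big(t^{\gamma/2}+e^{-\kappa t r^{-\alpha}}\big)[f]+r^{-\gamma}\|f\|_\infty\Big). \tag{4}
$$

If $|h|\ge r$, this holds because the left side is at most $2\|f\|_\infty$. So assume $|h|<r$.

**Step 1. Shift one jump in each coordinate.** By (S), the measure $\nu$ dominates $\kappa r^{-1-\alpha}$ times length measure on the segments $\{ue_i:0<u\le r\}$. We may therefore realize $Z$ as

$$
Z=W+\sum_{i=1}^d N^ie_i ,
$$

where $W,N^1,\dots,N^d$ are independent, $W$ is a Lévy process, and each $N^i$ is a compound Poisson process with rate $\kappa r^{-\alpha}$ and jumps uniform on $(0,r]$. We work in the usual augmentation of the filtration generated by these processes.

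Let $T_i$ and $U_i$ be the time and size of the first jump of $N^i$. Define $U_i'\in(0,r]$ by

$$
U_i'\equiv U_i+h_i \pmod r .
$$

The map $U_i\mapsto U_i'$ is a bijection of $(0,r]$ that preserves the uniform law. The $U_i$ are independent of each other, and jointly independent of $W$, the jump times and the remaining jump sizes. Hence replacing each $U_i$ by $U_i'$ changes neither the law of $(W,N^1,\dots,N^d)$ nor the filtration it generates. So, with $V_i=U_i'-U_i$, the process

$$
Z'_s=Z_s+\sum_{i=1}^d V_i\,\mathbf 1_{\{T_i\le s\}}\,e_i
$$

is a Lévy process in the same filtration, with the same law as $Z$.

We have $\mathbb P(V_i\ne h_i)=|h_i|/r\le(|h|/r)^\gamma$, and always $|V_i|\le r$. Setting $\Omega_0=\{V_i=h_i\text{ for all }i\}$, we get

$$
\mathbb P(\Omega_0^c)\le d\,(|h|/r)^\gamma,\qquad \mathbb E|V_i|^\gamma\le2|h|^\gamma. \tag{5}
$$

Let $X$ solve (1) from $x$ with noise $Z$, and let $Y$ solve it from $y$ with noise $Z'$. Then $P_tf(x)-P_tf(y)=\mathbb E\big(f(X_t)-f(Y_t)\big)$, so

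$$
|P_tf(x)-P_tf(y)|\le[f]\;\mathbb E\big(|X_t-Y_t|^\gamma\mathbf 1_{\Omega_0}\big)+2d\,(|h|/r)^\gamma\|f\|_\infty. \tag{6}
$$

**Step 2. The common noise contributes little.** Subtracting the two equations gives

$$
X_s-Y_s=x-y+I_s-\sum_{i=1}^d V_i\,\mathbf 1_{\{T_i\le s\}}\,A(Y_{T_i-})e_i, \tag{7}
$$

where

$$
I_s=\int_0^s\big(A(X_{u-})-A(Y_{u-})\big)\,dZ_u .
$$

By (7) and (5), $\|X-Y\|_t\le C|h|^\gamma+\|I\|_t$. Since $A$ is Lipschitz, Lemma 3 gives

$$
\|I\|_t\le C\,t^{\gamma/2}\|X-Y\|_t\le C\,t^{\gamma/2}\big(|h|^\gamma+\|I\|_t\big).
$$

Since $A$ is bounded, Lemma 3 also shows that $\|I\|_t<\infty$. Choose $t_1\in(0,1]$ so that the last constant $C$ satisfies $Ct_1^{\gamma/2}\le\frac12$. Then for $t\le t_1$,

$$
\|I\|_t\le C\,t^{\gamma/2}|h|^\gamma. \tag{8}
$$

**Step 3. The shifts nearly cancel $x-y$.** By the definition of $h$, we have $x-y=\sum_i h_iA(y)e_i$. So on $\Omega_0$, identity (7) reads

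$$
X_t-Y_t=I_t+\sum_{i=1}^d h_i\Big(A(y)-\mathbf 1_{\{T_i\le t\}}A(Y_{T_i-})\Big)e_i .
$$

The matrix in parentheses has norm at most $L\sup_{s\le t}|Y_s-y|$ if $T_i\le t$, and at most $L$ if $T_i>t$. Therefore

$$
\mathbb E\big(|X_t-Y_t|^\gamma\mathbf 1_{\Omega_0}\big)\le\|I\|_t+(L|h|)^\gamma\sum_{i=1}^d\Big(\|Y-y\|_t+\mathbb P(T_i>t)\Big).
$$

Lemma 3, applied to $Z'$ and $G=A(Y)$, gives $\|Y-y\|_t\le Ct^{\gamma/2}$. Also $\mathbb P(T_i>t)=e^{-\kappa tr^{-\alpha}}$. Together with (8), this yields

$$
\mathbb E\big(|X_t-Y_t|^\gamma\mathbf 1_{\Omega_0}\big)\le C|h|^\gamma\big(t^{\gamma/2}+e^{-\kappa tr^{-\alpha}}\big).
$$

Substituting into (6) proves (4). ∎

## 4. Proof of Theorem 2

Put $\varepsilon=2^{-1-\gamma/\alpha}$. Choose $K>0$ with $C_0e^{-K}\le\varepsilon/2$. Then choose $t_0\in(0,t_1]$ with $C_0t_0^{\gamma/2}\le\varepsilon/2$ and $(\kappa t_0/K)^{1/\alpha}\le r_0$. Proposition 4 with $r=(\kappa t/K)^{1/\alpha}$ gives

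$$
[P_tf]\le\varepsilon[f]+C_1t^{-\gamma/\alpha}\|f\|_\infty,\qquad 0<t\le t_0, \tag{9}
$$

for every bounded $f$ with $[f]<\infty$.

Fix such an $f$ and let

$$
\Phi=\sup_{0<t\le t_0}t^{\gamma/\alpha}[P_tf].
$$

By (9), $\Phi$ is finite. Now apply (9) at time $t/2$ to the function $P_{t/2}f$. Since $P_tf=P_{t/2}P_{t/2}f$ and $\|P_{t/2}f\|_\infty\le\|f\|_\infty$, we get

$$
t^{\gamma/\alpha}[P_tf]\le\varepsilon\,t^{\gamma/\alpha}[P_{t/2}f]+2^{\gamma/\alpha}C_1\|f\|_\infty\le\tfrac12\Phi+2^{\gamma/\alpha}C_1\|f\|_\infty .
$$

Taking the supremum over $t\le t_0$ gives $\Phi\le2^{1+\gamma/\alpha}C_1\|f\|_\infty$. That is,

$$
|P_tf(x)-P_tf(y)|\le C\,t^{-\gamma/\alpha}|x-y|^\gamma\|f\|_\infty,\qquad 0<t\le t_0. \tag{10}
$$

Now let $f$ be bounded and Borel, and fix $t\le t_0$ and $x,y$. Let $\mu$ be the sum of the laws at time $t$ of the solutions started at $x$ and at $y$. Since $\mu$ is a finite Borel measure, there are Lipschitz functions $f_n$ with $\|f_n\|_\infty\le\|f\|_\infty$ and $f_n\to f$ in $L^1(\mu)$. Each has $[f_n]<\infty$, so (10) holds for $f_n$, and in the limit for $f$.

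Finally, for $t>t_0$ apply (10) at time $t_0$ to the function $P_{t-t_0}f$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

We check (A), (M) and (S). Condition (A) follows from Cramer's rule, with $L$ depending only on $d,\eta_1,\eta_2,\eta_3$.

By independence, the Lévy measure of $Z$ is $\nu(B)=\sum_i\int\mathbf 1_B(ue_i)\,\nu_i(u)\,du$. So (M) and (S) can be checked for each coordinate separately. Bounds of this kind are known consequences of weak scaling (compare [BGR]), and we include direct proofs. Fix $i$ and write $\psi=\psi_i$. Note that $\psi(1)>0$, because $\nu_i$ is a nonzero density.

**Condition (M).** For $|u|>1$,

$$
\int_0^1\frac{1-\cos\xi u}{\xi^{1+\gamma}}\,d\xi=|u|^\gamma\int_0^{|u|}\frac{1-\cos v}{v^{1+\gamma}}\,dv\ge c_\gamma|u|^\gamma,
$$

with $c_\gamma>0$. The lower bound in (2), with $\lambda=1/\xi$, gives $\psi(\xi)\le\underline C^{-1}\psi(1)\,\xi^\alpha$ for $0<\xi\le1$. By Tonelli's theorem and $\gamma<\alpha$,

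$$
c_\gamma\int_{|u|>1}|u|^\gamma\nu_i(u)\,du\le\int_0^1\frac{\psi(\xi)}{\xi^{1+\gamma}}\,d\xi<\infty .
$$

**Condition (S).** For $\xi>0$ let $\Psi(\xi)=\int(1\wedge\xi^2u^2)\,\nu_i(u)\,du$. The elementary inequalities

$$
\tfrac12(1-\cos v)\le1\wedge v^2\le7\Big(1-\frac{\sin v}{v}\Big)
$$

and the lower bound in (2) give

$$
\tfrac12\psi(\xi)\le\Psi(\xi)\le\frac7\xi\int_0^\xi\psi(\theta)\,d\theta\le7\,\underline C^{-1}\psi(\xi).
$$

Hence $\Psi$ also satisfies (2), with constants depending only on $\underline C$ and $\overline C$.

For $k>1$ and every real $v$,

$$
1\wedge v^2\le k^{-2}(1\wedge k^2v^2)+(1\wedge k^{-2}v^2)+\mathbf 1_{\{1/k<|v|<k\}} .
$$

Indeed, the three terms cover the ranges $|v|\le1/k$, $\ |v|\ge k$ and $1/k<|v|<k$, respectively. Put $v=\xi u$ with $\xi\ge1$, and integrate against $\nu_i(u)\,du$:

$$
\Psi(\xi)\le k^{-2}\Psi(k\xi)+\Psi(\xi/k)+2\int_{1/(k\xi)}^{k/\xi}\nu_i(u)\,du .
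$$

By (2) for $\Psi$, the first two terms sum to at most $C'(k^{\beta-2}+k^{-\alpha})\Psi(\xi)$, where $C'$ depends only on $\underline C$ and $\overline C$. Since $\beta<2$ and $\alpha>0$, we can fix $k$ so large that $C'(k^{\beta-2}+k^{-\alpha})\le\frac12$. If also $k/\xi<\eta_4$, the monotonicity of $\nu_i$ gives

$$
\tfrac12\,\underline C\,\psi(1)\,\xi^\alpha\le\Psi(\xi)\le4\int_{1/(k\xi)}^{k/\xi}\nu_i(u)\,du\le\frac{4k}{\xi}\,\nu_i\Big(\frac1{k\xi}\Big).
$$

Setting $u=1/(k\xi)$, we conclude that

$$
\nu_i(u)\ge\frac{\underline C\,\psi_i(1)}{8k^{2+\alpha}}\;u^{-1-\alpha}\qquad\text{for }0<u<r_0:=\frac{1\wedge\eta_4}{k^2}.
$$

This is (S), with $\kappa$ the smallest of these $d$ coefficients.

Theorem 2 therefore applies. For $t\le\tau$ we have $(t\wedge1)^{-\gamma/\alpha}\le(\tau\vee1)^{\gamma/\alpha}\,t^{-\gamma/\alpha}$, so (3) follows. The law of $Z$ is determined by $\nu_1,\dots,\nu_d$, so the constant has the stated dependence. This proves Theorem 1, and with it [KR, Theorem 1.1] in both of its cases. ∎
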